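\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\CR}{\operatorname{\mathsf{cr}}}
\newcommand{\RCR}{\operatorname{\overline{\mathsf{cr}}}}
\newcommand{\CCR}{\operatorname{\mathsf{cr}^{\star}}}
\newcommand{\eg}{\operatorname{eg}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pc}[1]{G\langle #1\rangle}
\newcommand{\SD}{\sum_{v\in V(G)}\deg(v)^2}

\title{\bf The Rectilinear Crossing Number in a Minor-Closed Class\\ and a Conjecture of Wood and Telle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $K_h$-minor-free graph has a straight-line drawing with at most $c\sum_v\deg(v)^2$ crossings, where $c$ is polynomial in $h$. This confirms a conjecture of Wood and Telle [\emph{New York J.~Mathematics}, 2007], which was open even for curved edges, and strengthens the $O(\Delta n)$ bound of Dujmovi\'c, Kawarabayashi, Mohar and Wood. It also shows that bounded-degree graphs excluding a fixed minor have linear rectilinear crossing number. We obtain the optimal order of $c$ for graphs of given Euler genus and for graphs of given treewidth. For curved edges, we determine the dependence on $h$ up to logarithmic factors.
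\end{abstract}

\section{Introduction}

The \emph{crossing number} $\CR(G)$ of a graph\footnote{Graphs are finite, and are simple except in Section~\ref{sec:h}. We write $|G|$, $\|G\|$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree. A function on vertices or edges is extended to sets by summation. All constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute. See \cite{MT} for embeddings and Euler genus.} $G$ is the least number of crossings with which $G$ can be drawn in the plane. Requiring straight edges gives the \emph{rectilinear crossing number} $\RCR(G)$. Requiring also that the vertices are in convex position gives the \emph{convex crossing number} $\CCR(G)$. This paper concerns upper bounds on these parameters in minor-closed classes. A linear bound has to take the degrees into account, because $K_{3,n}$ has no $K_5$-minor and has $\Omega(n^2)$ crossings in every drawing. For surfaces, Pach and T\'oth, and B\"or\"oczky, Pach and T\'oth, proved the following.

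\begin{theorem}[\cite{PT,BPT}]\label{old-genus}
Every graph $G$ of Euler genus $g$ satisfies $\CR(G)\le c(g)\SD$.
\end{theorem}

Djidjev and Vr\v{t}o \cite{DV} obtained the bound $O(g\,\Delta(G)\,|G|)$ for orientable genus $g$. Wood and Telle \cite{WT} proved the bound $c(h)\,\Delta(G)^2|G|$ for $K_h$-minor-free graphs, and Dujmovi\'c, Kawarabayashi, Mohar and Wood saved a factor of $\Delta(G)$.

\begin{theorem}[\cite{DKMW}]\label{old-minor}
Every $K_h$-minor-free graph $G$ satisfies $\CR(G)\le c(h)\,\Delta(G)\,|G|$.
\end{theorem}

Since $\sum_v\deg(v)^2\le2\Delta(G)\|G\|$, and these graphs have linearly many edges, Theorem~\ref{old-genus} has the stronger form. The difference can be large. If one of $n$ vertices has degree $\sqrt n$ and the others have bounded degree, then the first bound is linear and the second has order $n^{3/2}$.

\begin{conj}[\cite{WT}]\label{conj}
Every $K_h$-minor-free graph $G$ satisfies $\CR(G)\le c(h)\SD$.
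\end{conj}

Besides graphs of bounded genus, this was known for $K_{3,3}$-minor-free and $K_5$-minor-free graphs; see \cite{DKMW} and its conference version.

Straight edges pose a separate problem, since $\RCR$ is not bounded by any function of $\CR$ \cite{BD}. For $n$-vertex graphs of bounded degree excluding a fixed minor, the best general bound on $\RCR$ has order $n\log n$; see \cite{DL}. Dujmovi\'c and La Rose removed the logarithm in a special case, and left the general case open.

\begin{theorem}[\cite{DL}]\label{old-rect}
If $\CR(H)\le1$, then every $H$-minor-free graph $G$ satisfies $\RCR(G)\le c(H)\,\Delta(G)\,|G|$.
\end{theorem}

This does not cover toroidal graphs, for example. Our main result settles both problems, and implies Theorems~\ref{old-genus}, \ref{old-minor} and~\ref{old-rect}.

\begin{theorem}\label{main}
For $h\ge5$, every $K_h$-minor-free graph $G$ has rectilinear crossing number
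$$\RCR(G)\le h^{O(1)}\SD.$$
\end{theorem}

In two important cases we find the right order of the constant.

\begin{theorem}\label{genus}
Every graph $G$ of Euler genus $g$ satisfies $\RCR(G)\le O(g+1)\SD$.
\end{theorem}

\begin{theorem}\label{tw}
Every graph $G$ of treewidth $k$ satisfies $\CCR(G)\le13(k+1)\SD$.
\end{theorem}

The previous convex bound for treewidth $k$ was $O(k^2\Delta(G)^2\|G\|)$ \cite{WT,DL}. In Theorem~\ref{main}, the constant must be $\Omega(h^2)$. For curved edges we nearly match this.

\begin{theorem}\label{hdep}
For $h\ge5$, every $K_h$-minor-free graph $G$ with maximum degree $\Delta\ge1$ satisfies
$$\CR(G)\le O(h^2\log^2h)\,\Delta\,\|G\|\qquad\text{and}\qquad\CR(G)\le O(h^2\log^2(h\Delta))\SD.$$
\end{theorem}

We do not know whether the logarithms can be removed, or whether Theorem~\ref{main} holds with constant $O(h^2)$. Either statement would give separators of size $O(h\sqrt n)$ in $K_h$-minor-free graphs of bounded degree, a bound that was proved only very recently \cite{CLS,Lin}.

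The proof of Theorem~\ref{main} has two main ideas. Clique-sums are handled by splitting the graph at a bag that halves the number of edges arriving from outside. The squares of these numbers then decay geometrically (Sections~\ref{sec:tw} and~\ref{sec:rays}). Edges are kept straight by drawing planar graphs so that the vertical ray above each vertex follows a shortest path (Section~\ref{sec:disc}). Nesting small drawings and reaching them by vertical segments is an idea from \cite{DKMW}, and our satellites correspond to the simplicial blowups of \cite{DL}.

\section{Lower Bounds}

The following standard construction (compare \cite{PT,DV,DKMW}) shows that the constants in Theorems~\ref{genus} and~\ref{hdep} cannot be improved, apart from the logarithms. For Theorem~\ref{tw}, take $K_{k+1}$.

\begin{lemma}
For every large even $n$ and every $q\ge1$, there is a graph $G$ with maximum degree $3q$, Euler genus $O(n)$ and no $K_h$-minor for some $h=O(\sqrt n)$, such that $\CR(G)=\Omega(q^2n^2)$, while $\sum_v\deg(v)^2$ and $\Delta(G)\|G\|$ are $O(q^2n)$.
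\end{lemma}

\begin{proof}
Let $G_0$ be a cubic expander on $n$ vertices, so $\CR(G_0)=\Omega(n^2)$ \cite{Leighton}. It has $3n/2$ edges, which bounds its genus and its complete minors as claimed. Replace each edge by $q$ paths of length two. This changes neither the genus nor the existence of a $K_h$-minor for $h\ge4$. Keeping one random path for each edge shows that $\CR(G_0)\le\CR(G)/q^2$.
\end{proof}

\section{Graphs of Bounded Treewidth}\label{sec:tw}

This section shows the recursion in its simplest form. It is related to the construction of tree-partitions in \cite{DO}. We use the following estimate. If $\rho_1,\dots,\rho_s\in[0,r/2]$ have sum at most $r$, then for all $f_1,\dots,f_s$,
\begin{equation}\label{decay}
\sum_i(\rho_i+f_i)^2\le\sum_i\big(\tfrac32\rho_i^2+3f_i^2\big)\le\tfrac34r^2+3\sum_if_i^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tw}]
For $X\subseteq V(G)$, let $r(X)$ be the number of edges leaving $X$. We show by induction that $X$ has an ordering with this property: in any convex drawing where $X$ appears consecutively in this order, at most $13(k+1)\sum_{v\in X}\deg(v)^2+4r(X)^2$ crossings involve two edges that both meet $X$. The theorem is the case $X=V(G)$.

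Let $X\ne\emptyset$ and $r:=r(X)$. Some bag of a tree decomposition gives a set $Z\subseteq X$ with $|Z|\le k+1$, such that each component $X_i$ of $G[X\setminus Z]$ meets $\rho_i\le r/2$ of the edges leaving $X$. If $r=0$, choose $Z\neq\emptyset$. So each $X_i\ne X$. Order $X$ as $Z,X_1,X_2,\dots$, ordering each $X_i$ by induction. Let $f:=\deg(Z)$, so $f^2\le(k+1)\sum_{v\in Z}\deg(v)^2$. By \eqref{decay}, $\sum_ir(X_i)^2\le\frac34r^2+3f^2$.

Suppose that two edges meeting $X$ cross, and that no $X_i$ meets both. Then neither edge lies inside an $X_i$, so each of them meets $Z$ or leaves $X$. There are at most $\frac12(r+f)^2\le r^2+f^2$ such pairs. The total is thus at most $13(k+1)\sum_{v\in X\setminus Z}\deg(v)^2+4r^2+13f^2$, as required.
\end{proof}

\section{Drawings with Rays}\label{sec:rays}

A \emph{weighted graph} $G$ has a weight $w(e)\ge0$ on each edge and a \emph{ray weight} $\rho(v)\ge0$ on each vertex. Let $d(v)$ be the total weight of the edges at $v$, and let
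$$S(G):=\sum_vd(v)^2,\qquad r(G):=\sum_v\rho(v).$$
We write $S$ and $r$ when $G$ is clear. By Cauchy--Schwarz, $d(X)\le\sqrt{|X|\,S}$ for every vertex set $X$.

A drawing of a weighted graph is always rectilinear, its vertices have distinct $x$-coordinates, and no vertex is interior to an edge. The \emph{ray} of $v$ is the vertical half-line going up from $v$, and has weight $\rho(v)$. The \emph{cost} of the drawing is the sum, over all crossings of an edge with an edge or a ray, of the product of the two weights. A vertex is \emph{exposed} if its neighbours lie strictly above some non-vertical line through it. Small perturbations preserve cost and exposure. So when $w\equiv1$, the cost is an upper bound on $\RCR(G)$. Note that if the vertices lie on the parabola $y=x^2$, then they are all exposed.

When a vertex set (not necessarily connected) is contracted, its ray weights are added, as are the weights of edges that become parallel. Let $\pc X$ be $G[X]$, with each $\rho(v)$ increased by the weight of the edges from $v$ to $V(G)\setminus X$.

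\begin{lemma}\label{subst}
Let $G'$ be obtained from $G$ by contracting disjoint sets $X_1,\dots,X_s$ to vertices $x_1,\dots,x_s$. Suppose that $G'$ has a drawing of cost $c'$ with every $x_i$ exposed, and that $\pc{X_i}$ has a drawing of cost $c_i$. Then $G$ has a drawing of cost at most
$$c'+\sum_i\big(c_i+r(\pc{X_i})^2\big),$$
in which every vertex of $G$ that is exposed in one of the given drawings is exposed.
\end{lemma}

\begin{proof}
It suffices to treat one set $X$, contracted to $x$. Move $x$ to the origin, and apply a shear that preserves vertical lines, so that the neighbours of $x$ have positive height. Replace $x$ by the image of the drawing of $\pc X$ under $(p,q)\mapsto(\epsilon p,\epsilon^2q)$, for small $\epsilon>0$.

The edges and rays of $G-X$ avoid $G[X]$. An edge leaving $X$, or a ray of $X$, crosses the same edges and rays of $G-X$ as its counterpart at $x$. The inverse map sends a neighbour $(p,q)$ of $x$ to $(p/\epsilon,q/\epsilon^2)$, which tends to infinity in the upward vertical direction. Hence an edge leaving $X$ at $v$ crosses the same edges of $G[X]$ as the ray of $v$, and exposed vertices stay exposed. The crossings so far are paid for by the two given drawings. All other crossings are among the edges leaving $X$ and the rays of $X$, whose total weight is $r(\pc X)$.
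\end{proof}

\begin{lemma}\label{partition}
Let $X_1,\dots,X_s$ partition $V(G)$, and let $t$ be the weight of the edges between distinct parts. Any drawings of $\pc{X_1},\dots,\pc{X_s}$ can be combined into a drawing of $G$ at an additional cost of at most $2(r+2t)^2$, keeping exposed vertices exposed.
\end{lemma}

\begin{proof}
Draw the contracted graph on the parabola, at cost at most $(r+t)^2$. Apply Lemma~\ref{subst}, noting that $\sum_ir(\pc{X_i})=r+2t$.
\end{proof}

Let $\HH$ be a hypergraph, in which the empty set always counts as a hyperedge. An \emph{instance} of $\HH$ is a weighted graph $G$ with an independent set $Y$ of \emph{satellites}, such that $V(G-Y)\subseteq V(\HH)$, and each edge of $G-Y$ and the neighbourhood of each satellite is contained in a hyperedge. For $c\ge1$, say $\HH$ is \emph{$c$-good} if every instance has a drawing of cost at most $c(S+r^2)$ with all satellites exposed. A graph is $c$-good if the hypergraph of its cliques is. Thus
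\begin{equation}\label{goodbound}
\text{every $c$-good graph $G$ satisfies }\ \RCR(G)\le c\SD.
\end{equation}
Goodness is preserved by deleting vertices, and by shrinking or deleting hyperedges.

\begin{lemma}\label{delete}
Let $G$ be a weighted graph with satellites, and let $R\subseteq V(G)$. If $G-R$ is an instance of a $c$-good hypergraph, then $G$ has a drawing of cost $O(c(S+r^2+d(R)^2))$ with all satellites exposed. Hence, if deleting $a\ge1$ vertices from $\HH$ leaves a $c$-good hypergraph, then $\HH$ is $O(ac)$-good. In particular, a hypergraph with $a$ vertices is $O(a)$-good.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{partition} to $V(G)\setminus R$ and the singletons of $R$. Here $t\le d(R)$, and the first part has a drawing of cost at most $c(S+(r+t)^2)$. If $|R|\le a$, then $d(R)^2\le aS$.
\end{proof}

In a tree decomposition $(B_t:t\in V(T))$ of $\HH$, every hyperedge lies in a bag. The \emph{adhesion sets} are the sets $B_t\cap B_{t'}$ with $tt'\in E(T)$. The \emph{torso} at $t$ is the hypergraph on $B_t$ whose hyperedges are the adhesion sets at $t$ and the intersections of $B_t$ with the hyperedges of $\HH$. A tree decomposition of a graph is also one of its clique hypergraph.

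\begin{lemma}\label{tree}
If $\HH$ has a tree decomposition whose adhesion sets have size at most $k\ge1$ and whose torsos are $c$-good, then $\HH$ is $26ck$-good.
\end{lemma}

\begin{proof}
We show by induction on $|G|$ that every instance $G$ has a drawing of cost at most $26ckS+7cr^2$ with all satellites exposed. Assign each satellite to a node of $T$ whose bag contains its neighbourhood, and each other vertex to a node whose bag contains it. Choose $t$ so that each component of $T-t$ is assigned ray weight at most $r/2$. Let $Z$ consist of the vertices of $G$ in $B_t$ and the satellites with all their neighbours in $B_t$. If $r=0$, choose $t$ so that $Z\ne\emptyset$.

Let $X_1,\dots,X_s$ be the components of $G-Z$. The vertices of $X_i$ are assigned to a single component of $T-t$. So $\rho(X_i)\le r/2$, and $X_i\ne V(G)$, and the neighbours of $X_i$ lie in an adhesion set at $t$. Let $f_{iv}$ be the weight of the edges from $X_i$ to $v\in Z$. Put $f_i:=\sum_vf_{iv}$ and $S_Z:=\sum_{v\in Z}d(v)^2$. Then
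$$\sum_if_i^2\le k\sum_{v\in Z}\sum_if_{iv}^2\le kS_Z.$$
Contracting each $X_i$ to a new satellite gives an instance of the torso at $t$. It has a drawing of cost at most $c((k+1)S_Z+r^2)$ with all satellites exposed. Draw each $\pc{X_i}$ by induction. By \eqref{decay}, $\sum_ir(\pc{X_i})^2\le\frac34r^2+3kS_Z$. So Lemma~\ref{subst} gives cost at most
$$c\big((k+1)S_Z+r^2\big)+26ck(S-S_Z)+(7c+1)\big(\tfrac34r^2+3kS_Z\big)\le26ckS+7cr^2.\qedhere$$
\end{proof}

\section{Layerings}

Let $P$ be a connected graph with a root $z$, and with vertex \emph{lengths} $\ell\ge0$ that vanish on the closed neighbourhood $N[z]$. Let $T$ be a \emph{shortest-path tree}: each of its \emph{root paths} (paths starting at $z$) minimises first the total length and then the number of edges. So no edge outside $T$ joins a vertex to one of its ancestors. The next two lemmas are weighted forms of familiar arguments \cite{DVen,Eppstein}.

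\begin{lemma}\label{layers}
For every $K>0$, there is a partition of $V(P)\setminus\{z\}$ into \emph{layers} $L_0,L_1,\dots$, and a set $R$ of vertices of positive length with $\ell(R)\le\sum_x\ell(x)^2/K$, such that:
\begin{enumerate}
\item[(a)] $N(z)\subseteq L_0$, and every edge between distinct layers has an end in $R$;
\item[(b)] the parent of a vertex in $L_i$ is $z$, or is in an earlier layer, or is in $L_i\setminus R$;
\item[(c)] each root path meets each $L_i\setminus R$ in a set of length at most $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta(x)$ be the length of the root path to $x$, and let $J_x:=[\delta(x)-\ell(x),\delta(x)]$. Adjacent vertices have intersecting intervals, and the interval of a child starts where that of its parent ends. Choose $\theta\in(0,K)$ uniformly at random, and put $\theta_i:=\theta+iK$. Let $R$ be the set of vertices whose interval contains some $\theta_i$. Then $x\in R$ with probability at most $\ell(x)/K$. Fix $\theta$ so that $\ell(R)$ is at most its expectation and no $\theta_i$ is an end of an interval. Let $L_i$ be the set of $x\ne z$ such that $J_x$ starts in $(\theta_{i-1},\theta_i)$. For $x\in L_i\setminus R$ we have $J_x\subseteq(\theta_{i-1},\theta_i)$, and (a)--(c) follow.
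\end{proof}

\begin{lemma}\label{planarise}
If $P$ has Euler genus at most $g\ge1$, then there is a set $R'\subseteq V(P)\setminus\{z\}$ such that $P-R'$ is planar, $|R'\cap N(z)|\le2g$, and $\ell(R')\le3\big(g\sum_x\ell(x)^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
Write $\eg$ for Euler genus. If $J[A]$ is a connected induced subgraph of a graph $J$, then
\begin{equation}\label{additive}
\eg(J[A])+\eg(J/A)\le\eg(J).
\end{equation}
Indeed, in an optimal embedding of $J$, replace a regular neighbourhood of $J[A]$ by a sphere with the same number of holes. This lowers the Euler genus by at least $\eg(J[A])$. One vertex in the new piece can be joined without crossings to all edges arriving at its boundary.

Apply Lemma~\ref{layers}. Let $A_i:=\{z\}\cup L_0\cup\dots\cup L_{i-1}$, which is connected by (b). Let $P_i:=P[A_i\cup(L_i\setminus R)]/A_i$ and $g_i:=\eg(P_i)$. By \eqref{additive}, $\eg(P[A_i])+g_i\le\eg(P[A_{i+1}])$, so $\sum_ig_i\le g$. By (b) and (c), $T$ induces a spanning tree $T_i$ of $P_i$, rooted at the contracted vertex, whose root paths have length at most $K$.

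Suppose $g_i>0$, and embed $P_i$ cellularly with Euler genus $g_i$. The dual has a spanning tree that crosses no edge of $T_i$, and exactly $g_i$ edges belong to neither tree. Let $Z_i$ be the union of these edges and the root paths to their ends. The complement of $Z_i$ in the surface is an open disc, so $P_i/Z_i$ is planar.

Let $R'$ consist of $R$ and the non-root vertices of all $Z_i$. By (a), $P-R'$ is a disjoint union of planar graphs. A root path contains at most one neighbour of $z$, so $|R'\cap N(z)|\le2g$. Finally, $\ell(R')\le\sum_x\ell(x)^2/K+2gK$. Take $K=(\sum_x\ell(x)^2/g)^{1/2}$, or any $K$ if $\ell\equiv0$.
\end{proof}

\section{Drawings in a Disc}\label{sec:disc}

A \emph{near-triangulation} is a plane graph that is bounded by a cycle and whose inner faces are triangles. We need Floater's version of Tutte's theorem.

\begin{theorem}[\cite{Floater}]\label{floater}
Let $D$ be a near-triangulation whose outer cycle has no chord. Draw $D$ with straight edges so that the outer cycle is mapped homeomorphically onto the boundary of a convex polygon, and each inner vertex is a convex combination of all its neighbours with positive coefficients. Then the drawing is an embedding with the same faces as $D$.
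\end{theorem}

The vertex order in the next proof resembles that of orderly spanning trees \cite{CLL}. Prescribing one coordinate in a Tutte drawing is a technique from \cite{CGT}.

\begin{lemma}\label{geometry}
Let $D$ be a near-triangulation with chordless outer cycle $(u_0,u_1,\dots,u_m)$. Form $D^+$ by adding a vertex $z$ adjacent to $u_1,\dots,u_m$. Let $T$ be a spanning tree of $D^+$, rooted at $z$, such that no edge outside $T$ joins a vertex to one of its ancestors. Then $D$ has a rectilinear embedding with the same faces and with distinct $x$-coordinates, such that:
\begin{enumerate}
\item[(1)] $u_1,\dots,u_m$ lie in this order on the $x$-axis, and all other vertices lie below it;
\item[(2)] each edge crossed by the ray of a vertex $v$ is incident to an ancestor of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $D^+$ with outer cycle $(z,u_1,u_0,u_m)$, with $z$ at the top and $u_1$ on the left. The children of $z$ are $u_1,\dots,u_m$, which we take in this order. For $v\ne z$, the \emph{list} of $v$ consists of its other edges in anticlockwise order, starting after its parent edge. Traverse $T$ depth-first, following the lists. An edge $vv'$ outside $T$ is \emph{backward} at $v$ if $v'$ is visited before $v$, and is \emph{forward} at $v$ otherwise. The edges outside $T$ form non-crossing chords of the tour around $T$, and none joins $v$ to a descendant. Hence, in each list, the backward edges precede the forward edges.

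Split each list into an initial \emph{left part} containing the backward edges, and a final \emph{right part} containing the forward edges. Take the left part of $u_1$ and the right part of $u_m$ to be empty. The children of $v$ are thereby left or right children. Order the subtree at $v$ recursively: first the subtrees of the left children, then $v$, then the subtrees of the right children, with children in list order. Concatenate the orders for $u_1,\dots,u_m$, and assign increasing $x$-coordinates. Then $u_1$ is leftmost and $u_m$ is rightmost. The edges in the left (right) part of $v$ go to the left (right) of $v$. Let $I_v$ be the interval spanned by the $x$-coordinates in the subtree at $v$.

Let $v$ be a right child of $p\ne z$; left children are symmetric. The face following $pv$ anticlockwise at $p$ is not the outer face, so it is a triangle $\tau_v=pvy$. Here $y$ is not the parent of $p$, since $v$ is not adjacent to its grandparent. So $py$ follows $pv$ in the list of $p$. Every edge after $pv$ in this list is forward or leads to a later child, so it ends to the right of $I_v$. In particular, $v$ has neighbours $p$ and $y$ on opposite sides of $I_v$.

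Thus the $x$-coordinate of each inner vertex is a convex combination, with positive coefficients, of those of all its neighbours. Give $u_1,\dots,u_m$ height $0$ and $u_0$ height $-1$. Define the other heights by the linear system with the same coefficients. Theorem~\ref{floater} gives an embedding in the triangle $u_1u_0u_m$ that satisfies (1) and has the same rotations as $D$.

For $v,p,y$ as above, $\tau_v$ is the face directly above $v$, and its upper side is $py$. Follow upwards a vertical line with $x$-coordinate in $I_v$, starting in $\tau_v$. It crosses $py$. The edges that leave $p$ to the right above $py$ are the rest of the list of $p$, and possibly the parent edge of $p$. They all end to the right of $I_v$, so the line crosses them in turn. If $p=u_j$, the last one is $u_ju_{j+1}$, and the line leaves the drawing. Otherwise it enters the face directly above $p$, which is $\tau_p$. Since $I_v\subseteq I_p$, (2) follows by induction on depth.
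\end{proof}

For $k\ge3$, a \emph{$k$-disc} is a hypergraph of the following form. Take a near-triangulation $D$ with chordless outer cycle $(u_0,\dots,u_m)$. Take sets $W_1,\dots,W_{m-1}$ of size at most $k$, such that $u_j,u_{j+1}\in W_j$, the sets containing any given vertex are consecutive, and $\bigcup_jW_j$ meets $V(D)$ only in $u_1,\dots,u_m$. The hyperedges are the inner faces of $D$ and the sets $W_j$.

\begin{lemma}\label{disc}
Every $k$-disc is $O(k^2)$-good.
\end{lemma}

\begin{proof}
Consider an instance $G$. Assign each satellite to an inner face or a set $W_j$ that contains its neighbourhood, and contract the satellites with the same assignment. As in Lemma~\ref{tree}, the squared degrees of the new satellites sum to at most $kS$. By Lemma~\ref{subst}, undoing the contractions costs $O(kS+r^2)$. So it suffices to obtain cost $O(k(S+r^2))$ when each inner face $f$ has one satellite $y_f$, and each $W_j$ has one satellite. Add the latter to $W_j$, so that now $|W_j|\le k+1$.

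After adding vertices and edges of weight zero, $G$ is the union of cliques on the sets $W_j$ and a near-triangulation $D'$, obtained from $D$ by inserting each $y_f$ in $f$. Let $W:=\bigcup_jW_j$. Call an edge \emph{upper} if both its ends are in $W$, and \emph{lower} otherwise. We may assume $S>0$. Add $z$ to $D'$ as in Lemma~\ref{geometry}. Give $z,u_1,\dots,u_m$ length $0$, and give every other vertex $v$ of $D'$ length $d(v)$. Draw $D'$ by Lemma~\ref{geometry}, using a shortest-path tree.

\medskip\noindent{\bf Exposing the satellites.}
Slide each $y_f$ vertically down until it is just below a side $e_f$ of $f$. A line through $y_f$ parallel to $e_f$ shows that $y_f$ is exposed. Two edges at $y_f$ run alongside $e_f$ and cross nothing, and the third crosses only $e_f$. Thus each lower edge is in at most one crossing, and these crossings cost at most $\sum_ew(e)^2\le S$. The only new crossing on a ray is that of $e_f$ with the ray of $y_f$.

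\medskip\noindent{\bf Drawing the upper edges.}
Place each vertex of $W\setminus V(D)$ on a segment $u_ju_{j+1}$ such that $W_j$ contains it, using a new $x$-coordinate. For $v\in W$, let $\sigma_v$ be the union of the segments $u_ju_{j+1}$ with $v\in W_j$. An upper edge $vv'$ lies in $\sigma_v\cup\sigma_{v'}$, and each point lies in at most $2k+2$ sets $\sigma_v$. So the upper edges meeting any given vertical line are covered by $2k+2$ vertices.

Now lift $W$ vertically onto the parabola $y=\epsilon x^2$, for small $\epsilon$. All satellites are then exposed, and lower edges cross neither upper edges nor rays of $W$. If two upper edges cross, then each passes over an end of the other. Charge the crossing to the end $v$, among the four, with the largest $d(v)$. For each upper edge $e$ at $v$, the crossing edges charged in this way are covered by $4k+4$ vertices $v'$ with $d(v')\le d(v)$. So these crossings cost at most $(4k+4)S$ in total. Call the resulting drawing $\Gamma$.

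\medskip\noindent{\bf Shortening the rays.}
Apply Lemma~\ref{layers} to $D'+z$ with $K=\sqrt S$, so that $d(R)\le\sqrt S$. Partition $V(G)$ into the singletons of $R$ and the sets $X_i:=L_i\setminus R$, with $W$ added to $X_0$. The edges between parts have weight $t\le\sqrt S$. Draw each $\pc{X_i}$ as in $\Gamma$. Crossings between edges cost $O(kS)$ over all $i$. The ray of $v\in X_i$ crosses only:
\begin{itemize}
\item edges at ancestors of $v$ in $X_i\setminus W$, of weight at most $K$ by Lemma~\ref{layers}(c);
\item edges at the ancestor of $v$ in $W$, and one edge $e_f$, of weight at most $2\sqrt S$;
\item upper edges, of weight at most $\sqrt{(2k+2)S}$.
\end{itemize}
The rays of all the parts have total weight $r+2t$. By Lemma~\ref{partition}, the total cost is
$$O\big(kS+\sqrt{kS}\,(r+\sqrt S)+(r+\sqrt S)^2\big)=O(k(S+r^2)).\qedhere$$
\end{proof}

\section{Drawings Based on Centred Decompositions}

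As in \cite{WT,DKMW}, a \emph{decomposition} of a graph $H$ is a graph $P$ with a \emph{bag} $B_x\subseteq V(H)$ at each node $x$, subject to two conditions. For each vertex $v$, the set $P(v):=\{x:v\in B_x\}$ is non-empty and connected. For each edge $vv'$, the sets $P(v)$ and $P(v')$ \emph{touch}, meaning that their union is connected. The \emph{width} is the largest size of a bag. A node is \emph{simple} if its bag has at most one vertex, and that vertex is in no other bag. The decomposition is \emph{centred} at $z$ if every node outside $N[z]$ is simple. Adding edges to $P$ preserves these properties.

\begin{lemma}\label{planar}
A graph $H$ with a planar centred decomposition $P$ of width at most $k\ge1$ is $O(k^6)$-good.
\end{lemma}

\begin{proof}
If $|P|\le4$, apply Lemma~\ref{delete}. Otherwise we may assume that $P$ is a triangulation.

\medskip\noindent{\bf Separating triangles.}
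Splitting $P$ along its separating triangles gives a tree decomposition of $P$ whose adhesion sets are triangles, and whose parts $P_t$ are triangulations with no separating triangle. Replacing nodes by their bags gives a tree decomposition of $H$ with adhesion sets of size at most $3k$. A connected set of nodes remains connected when intersected with $P_t$. So $P_t$ is a decomposition of a graph in which every hyperedge of the torso at $t$ is a clique. If $z\in P_t$, it is centred at $z$. Otherwise the neighbours of $z$ in $P_t$ lie in one triangle, and it is centred at any node of that triangle.

By Lemmas~\ref{tree} and~\ref{delete}, it now suffices to prove that $H$ is $O(k^4)$-good when $|P|\ge5$, $P$ has no separating triangle, and $B_z=\emptyset$. Every clique of $P$ then lies in a face. By adding and renaming vertices, assume that $B_x=\{x\}$ for all $x\notin N[z]$.

\medskip\noindent{\bf A tree decomposition.}
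Let $A$ be the set of nodes within distance two of $z$. For each $x\in N[z]$, the neighbours of $x$ lie on a cycle of $P[A]-x$. It follows that $P[A]$ is 2-connected, so its faces are bounded by cycles. Let $T$ be a breadth-first tree of $P[A]$ rooted at $z$. Let $T^*$ be the tree on the faces of $P[A]$ that is dual to the edges outside $T$.

For a vertex $v$ of $H$, either $P(v)\subseteq A$, or $v$ is a node outside $A$. In the first case, let $Z_v$ consist of $P(v)$ and its descendants in $T$. This set is connected and avoids $z$. For $x\in A$, let $W(x):=\{v:x\in Z_v\}$, so $|W(x)|\le2k$. For each face $F$ of $P[A]$, let $V_F$ consist of the nodes of $P$ inside $F$ and the sets $W(x)$ for $x$ on the boundary of $F$.

Let $FF'\in E(T^*)$ be dual to $xy$. The fundamental cycle of $xy$ separates the faces in the two components of $T^*-FF'$. If $Z_v$ is incident to faces on both sides, then it meets this cycle. Being closed under descendants, it then contains $x$ or $y$. Hence the sets $V_F$ containing $v$ form a subtree of $T^*$, and $V_F\cap V_{F'}=W(x)\cup W(y)$. Every edge of $H$ lies in some $V_F$. So this is a tree decomposition of $H$ with adhesion sets of size at most $4k$. By Lemma~\ref{tree}, it remains to show that each torso is $O(k^3)$-good.

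\medskip\noindent{\bf The torsos.}
If no node lies inside $F$, then $F$ is a triangle and $|V_F|\le6k$, so we are done. Otherwise the closure of $F$ carries a near-triangulation $D\subseteq P$. Its boundary $(u_0,\dots,u_m)$ has no chord in $D$, since $P[A]$ is induced. So each $u_j$ has a neighbour inside $F$, and is therefore at distance two from $z$. For $1\le j<m$, let
$$W_j:=\big(W(u_j)\cup W(u_{j+1})\big)\setminus W(u_0).$$

Let $Z\subseteq A\setminus\{z\}$ be connected and closed under descendants. The root paths to nodes outside $Z$ form a connected subgraph that avoids $Z$. Both this subgraph and $Z$ lie outside $F$. So, by planarity, $Z$ meets the boundary of $F$ in a set of cyclically consecutive nodes. Taking $Z=Z_v$ shows that the sets $W_j$ containing $v$ are consecutive. Thus $D$ and the $W_j$ define a $4k$-disc. Taking $Z=Z_v\cup Z_{v'}$ shows that adjacent vertices $v,v'$ of $\bigcup_jW_j$ lie in a common $W_j$. By the Helly property of intervals, so does each clique of $H$ in $\bigcup_jW_j$.

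A clique of $H$ that contains a node inside $F$ consists of nodes outside $N[z]$. So it is a clique of $P$, and lies in an inner face of $D$. Each adhesion set at $F$ lies in some $W_j\cup W(u_0)$. Hence, after deleting $W(u_0)$, every hyperedge of the torso lies in a hyperedge of the $4k$-disc. Lemmas~\ref{disc} and~\ref{delete} complete the proof.
\end{proof}

\begin{lemma}\label{surface}
A graph $H$ with a centred decomposition $P$ of width at most $k\ge1$ and Euler genus at most $g\ge1$ is $O(gk^7)$-good.
\end{lemma}

\begin{proof}
Joining the centre $z$ to each other component of $P$ does not increase the genus, so assume that $P$ is connected. Given an instance $G$, let $\ell(x):=d(B_x\cap V(G))$ for $x\notin N[z]$, and let $\ell:=0$ on $N[z]$. Then $\sum_x\ell(x)^2\le S$. Take $R'$ from Lemma~\ref{planarise}, and let $R$ be the union of the bags of $R'$. Then $d(R\cap V(G))\le3\sqrt{gS}+\sqrt{2gkS}$. For $v\notin R$, the set $P(v)$ avoids $R'$. So $P-R'$ gives a planar centred decomposition of $H-R$. Apply Lemmas~\ref{planar} and~\ref{delete}.
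\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
With singleton bags, $G$ is a centred decomposition of itself. Apply Lemma~\ref{surface} with $k=1$, and then \eqref{goodbound}.
\end{proof}

\section{Excluding a Fixed Minor}

A graph $H$ is \emph{$(\gamma,p,k)$-almost embeddable} if deleting at most $k$ vertices (the \emph{apices}) leaves a graph $H_0\cup H_1\cup\dots\cup H_q$ with $q\le p$, such that:
\begin{itemize}
\item $H_0$ is embedded in a surface of Euler genus at most $\gamma$, and the \emph{vortices} $H_1,\dots,H_q$ are pairwise disjoint;
\item there are $q$ disjoint closed discs in the surface, such that the $i$-th disc meets $H_0$ exactly in the vertices $u_{i,1},u_{i,2},\dots$ of $H_0\cap H_i$, which lie in this order on its boundary;
\item each vortex $H_i$ has a path decomposition, with bags of size at most $k$, whose $j$-th bag contains $u_{i,j}$.
\end{itemize}
We use the structure theorem of Robertson and Seymour \cite{RS}, with the polynomial bounds of Gorsky, Seweryn and Wiederrecht.

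\begin{theorem}[\cite{GSW}]\label{gmst}
For $h\ge5$, there are $\gamma,p=O(h^2)$ and $k=h^{O(1)}$ such that every $K_h$-minor-free graph is obtained by clique-sums from $(\gamma,p,k)$-almost embeddable graphs.
\end{theorem}

Cliques in these graphs have size $h^{O(1)}$ \cite{JW}. So, after increasing $k$, every $K_h$-minor-free graph has a tree decomposition with adhesion sets of size at most $k$, such that the hyperedges of each torso are cliques of a $(\gamma,p,k)$-almost embeddable graph.

\begin{lemma}\label{almost}
After deleting its apices, a $(\gamma,p,k)$-almost embeddable graph has a centred decomposition of width at most $k$ and Euler genus at most $\gamma+2p$, whose centre has an empty bag.
\end{lemma}

\begin{proof}
Add to $H_0$ the edges $u_{i,j}u_{i,j+1}$, and a node $z$ adjacent to every $u_{i,j}$. To embed the result, put a copy of $z$ in each disc, and identify the copies using at most $p$ handles. Give $u_{i,j}$ the $j$-th bag of $H_i$, give $z$ the empty bag, and give every other node $x$ the bag $\{x\}$.
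\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g:=\gamma+2p+1$. By Lemmas~\ref{almost}, \ref{surface} and~\ref{delete}, each torso of the above tree decomposition is $O(gk^8)$-good. By Lemma~\ref{tree}, $G$ is $O(gk^9)$-good. The result follows from \eqref{goodbound}.
\end{proof}

\section{The Dependence on the Excluded Minor}\label{sec:h}

We now prove Theorem~\ref{hdep}. Small sets of vertices are drawn using separators. The structure theorem is used only at a scale where apices, vortices and adhesion sets are negligible. In this section edges may be curved or parallel, and $S(J):=\sum_v\deg_J(v)^2$.

\begin{lemma}\label{tools}
Let $J$ be a multigraph.
\begin{enumerate}
\item[(a)] For $F\subseteq E(J)$, we have $\CR(J)=O(\CR(J-F)+S(J)+|F|^2)$.
\item[(b)] If $b$ edges join $X$ to $Y:=V(J)\setminus X$, then $\CR(J)\le\CR(J/X)+\CR(J/Y)+O(b^2)$.
\item[(c)] Let $(X_q:q\in V(Q))$ partition $V(J)$, where $Q$ is planar. For each edge between distinct parts $X_q$ and $X_{q'}$, choose a $qq'$-path in $Q$. If $\lambda(q)$ of these paths contain $q$, then
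$$\CR(J)=O\Big(S(J)+\sum_q\big(\CR(J[X_q])+\lambda(q)^2\big)\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Turn the crossings in an optimal drawing of $J-F$ into vertices, add $F$, and subdivide every edge. The squared degrees now sum to $O(S(J)+\CR(J-F))$. Deleting the division vertices of $F$ leaves a planar graph, which is $O(1)$-good by Lemma~\ref{planar}. Draw the whole graph by Lemma~\ref{delete}, and turn each former crossing back into at most one crossing.

(b) Draw $J/X$ and $J/Y$ on spheres, and remove small discs around the contracted vertices. Join the spheres by an annulus, in which the $b$ edges are reconnected with $O(b^2)$ crossings.

(c) Contract everything outside $X_q$, draw the result on a sphere using (a), and remove a small disc around the contracted vertex. Put this drawing, surrounded by an annulus, at $q$ in an embedding of $Q$. Run the remaining edges in parallel along their paths. Connecting them up in the annulus at $q$ creates $O(\lambda(q)^2)$ crossings.
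\end{proof}

Fix a $K_h$-minor-free graph $G$ with maximum degree $\Delta$, and fix $\beta\in\{1,\Delta\}$. The \emph{mass} of a vertex is $\mu(v):=\deg(v)\max\{\deg(v),\beta\}$, with degrees taken in $G$. Let $\alpha:=h^2\log^2(h\Delta/\beta)$. The two bounds in Theorem~\ref{hdep} are the two cases of
\begin{equation}\label{goal}
\CR(G)=O(\alpha\,\mu(V(G))).
\end{equation}
The next lemma combines a weighted form of the separator argument of Plotkin, Rao and Smith \cite{PRS} with Leighton's recursion \cite{Leighton}.

\begin{lemma}\label{small}
If $\mu(X)\le\tau\beta^2$ with $\tau\ge2$, then $\CR(G[X])=O(h^2\log^2\tau\cdot\mu(X))$.
\end{lemma}

\begin{proof}
Let $Y\subseteq X$ have positive mass. We first delete $O(h\sqrt{\mu(Y)\log\tau})$ edges from $G[Y]$ so that each component is a single vertex or has mass at most $\mu(Y)/2$. Let $\kappa:=h^{-1}\sqrt{\mu(Y)/\log\tau}$. Delete the edges at all vertices $v$ with $\max\{\deg(v),\beta\}>\kappa$. There are at most $\mu(Y)/\kappa$ of them, and we are done unless $\kappa\ge\beta$. Let $C$ be a connected set of the other vertices. We claim that:
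\begin{enumerate}
\item[(i)] some non-empty $A\subset C$ with $\mu(A)\le\mu(C)/2$ sends at most $2\mu(A)/\kappa$ edges to $C\setminus A$, or
\item[(ii)] any two vertices of $C$ are joined by a path in $C$ of total degree $O(\kappa\log\tau)$.
\end{enumerate}
Suppose that (i) fails. Let $B(s)$ be the set of vertices reached from a fixed $v\in C$ by paths in $C$ of total degree at most $s$. A vertex $u\in C$ is outside $B(s)$ and adjacent to it only for $s$ in an interval of length $\deg(u)$. So the number of edges from $B(s')$ to $C\setminus B(s')$, integrated over $s'\in[s,s+\kappa]$, is at most $\mu(B(s+2\kappa))$. Hence, for $s\ge\kappa$, the mass of $B(s+2\kappa)$ exceeds $\mu(C)/2$ or is at least $2\mu(B(s))$. Also, $B(2\kappa)$ equals $C$ or has mass at least $\beta\kappa\ge\beta^2$. So $B(s)$ has more than half the mass of $C$ for some $s=O(\kappa\log\tau)$. Two such sets intersect, which proves (ii).

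While some component $C$ of the current graph has mass greater than $\mu(Y)/2$, proceed as follows. We maintain the branch sets of a complete minor, which are removed from the current graph. First forget the branch sets with no neighbour in $C$. In case (i), delete the edges between $A$ and $C\setminus A$, and remove $A$. In case (ii), join a vertex of $C$ to a neighbour of each branch set, and make the union a new branch set, of total degree $O(h\kappa\log\tau)$. There are always fewer than $h$ branch sets. At the end, also delete the edges at the current branch sets. This separates the last $C$ from the rest of $Y$, and splits it as required. The sets $A$ are disjoint, so we have deleted $O(\mu(Y)/\kappa+h^2\kappa\log\tau)$ edges, as claimed.

Apply this recursively, starting with $X$ and keeping each component consecutive on a circle. Once $\mu(Y)\le\beta^2$, delete all edges of $G[Y]$, of which there are at most $\mu(Y)/\beta\le\sqrt{\mu(Y)}$. The recursion has depth $O(\log\tau)$. Crossing edges are deleted at nested sets. If $e$ is deleted at $Y$, and crosses an edge deleted at $Y'\subseteq Y$, then $Y'$ contains an end of $e$. Summing a geometric series, $e$ has $O(h\sqrt{\mu(Y)\log\tau})$ such crossings. So each level contributes $O(h^2\log\tau\cdot\mu(X))$ crossings.
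\end{proof}

We twice use the following \emph{marking} fact. In a tree with non-negative node weights of sum $N$, one can mark at most $2N$ nodes so that each component of the unmarked nodes has weight at most $1$ and at most two marked neighbours. To see this, root the tree, and repeatedly mark a deepest node whose remaining subtree has weight greater than $1$, discarding that subtree. Then mark all lowest common ancestors of marked nodes.

\begin{proof}[Proof of Theorem~\ref{hdep}]
Take the tree decomposition given by Theorem~\ref{gmst}. Let $g:=\gamma+2p+1=O(h^2)$, and assume $k\ge g$. Put $K:=k^2\Delta$. Call $X\subseteq V(G)$ \emph{small} if $\mu(X)\le K^2$. By Lemma~\ref{small}, a small set $X$ satisfies $\CR(G[X])=O(\alpha\mu(X))$. So assume that $V(G)$ is not small.

\medskip\noindent{\bf Blocks.}
Root the tree, and assign each vertex $v$, with weight $\mu(v)/K^2$, to the highest node whose bag contains it. Each tree edge then defines a cut of $G$ with at most $k\Delta\le K$ edges. Apply the marking fact. Each marked node forms a \emph{block}, together with the unmarked components that have no other marked neighbour. Each other component is a block on its own. There are $O(\mu(V(G))/K^2)$ blocks, and they form a tree.

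For a block $b$, obtain $G_b$ from $G$ by contracting each branch of this tree at $b$ to a \emph{hub}, of degree at most $K$. Let $\mu_b$ be the mass assigned to $b$, plus $K^2$ for each hub. Then $\mu_b\ge\max\{S(G_b),K^2\}$ and $\sum_b\mu_b=O(\mu(V(G)))$. By Lemma~\ref{tools}(b), \eqref{goal} follows once we show that $\CR(G_b)=O(\alpha\mu_b)$. If $b$ has no marked node, then $G_b$ consists of a small set and two hubs, and Lemma~\ref{tools}(a) applies.

Suppose that $b$ has marked node $t$. Each branch of the tree decomposition at $t$ corresponds to a small set or a hub of $G_b$, which we call a \emph{lump}. Delete the edges leaving the lump above $t$, and the edges at the apices of the torso at $t$. Apply Lemma~\ref{planarise} to the decomposition from Lemma~\ref{almost}, as in Lemma~\ref{surface}, with lengths given by the degrees of the vertices assigned to $t$. Delete the edges at those vertices assigned to $t$ that lie in the bags of $R'$. In all we delete $O(K+\sqrt{g\mu_b})$ edges, which by Lemma~\ref{tools}(a) costs a constant factor and $O(g\mu_b)$ crossings.

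Set aside the vertices whose edges were deleted, and the lumps with no neighbours. What remains is a subgraph of a graph $H$, together with pairwise non-adjacent lumps, each attached to a clique of $H$ of size at most $k$. Here $H$ has a planar decomposition $P$ of width at most $k$, centred at $z$, with $B_z=\emptyset$. We may assume that $P$ is a triangulation.

\medskip\noindent{\bf Routes.}
Give each $v\in V(H)$ a \emph{home} in $P(v)$. Give each lump the home of a neighbour to which it sends the most edges. Route each remaining edge $uv$ of $H$ along a path in $P(u)\cup P(v)$ between the two homes. Route an edge from a lump to $u$ in the same way, where $v$ is the neighbour chosen by the lump. Let the \emph{load} $\lambda(x)$ be the number of routes containing $x$.

A vertex $v$ plays the role of $u$ or $v$ in at most $k\deg(v)$ routes, so $\lambda(x)\le K$. If $B_x=\{v\}$ and $x$ is at distance at least three from $z$, then the cliques of $H$ containing $v$ correspond to cliques of $P$. They have size at most four, so $\lambda(x)\le4\deg(v)$.

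\medskip\noindent{\bf Clusters.}
Apply Lemma~\ref{layers} with parameter $K$, where $\ell(x):=\lambda(x)$ at distance at least three from $z$, and $\ell(x):=0$ otherwise. This gives a set $R_0$ with $\lambda(R_0)=O(\mu_b/K)$. A root path has at most two nodes at distance one or two from $z$, so it meets each $L_i\setminus R_0$ in load at most $3K$. The triangulation $P$ has a tree decomposition, indexed by its faces, in which each bag is a union of three root paths. Restricting it to each $L_i\setminus R_0$ gives a tree decomposition of $P-z-R_0$ whose bags have load at most $9K$.

Define the weight of a node $x$ of $P-z-R_0$ as the sum of three terms: the mass of the non-hub vertices with home $x$, divided by $K^2$; the number of hubs with home $x$; and the number of steps of routes between $x$ and $R_0$, divided by $K$. The total weight is $O(\mu_b/K^2)$. Move the weight of each node to one bag containing it, and apply the marking fact. Let $R$ be the union of $\{z\}$, $R_0$ and the marked bags, so $\lambda(R)=O(\mu_b/K)$.

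Each component $C$ of $P-R$ has weight at most $1$, and its neighbours lie in $\{z\}$, $R_0$ and two marked bags. So $C$ is home to a small set and at most one hub, and at most $19K$ routes enter or leave it. Contract these components to obtain a planar graph $Q$, and shorten the routes to paths. Counting only non-trivial paths, the loads in $Q$ are at most $19K$ and sum to at most $3\lambda(R)$. So their squares sum to $O(\mu_b)$.

It remains to draw the graph that is at home at each node of $Q$. At a contracted component, apply Lemma~\ref{tools}(a) to the edges of the hub, if there is one. At a node $x\in R$, apply it to the at most $\lambda(x)$ edges incident to vertices of $H$. In both cases only small sets and isolated vertices remain. Since $\sum_{x\in R}\lambda(x)^2=O(\mu_b)$, these graphs have $O(\alpha\mu_b)$ crossings in total. Lemma~\ref{tools}(c) now gives $\CR(G_b)=O(\alpha\mu_b)$.
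\end{proof}

\end{document}
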